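\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\hb}{\hbar}
\newcommand{\oo}{\mathcal O}
\newcommand{\ohb}{\mathcal O_\hbar}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
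\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\dr}{{\mathrm{DR}}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }
\newcommand{\viii}{\textup{\textsf{(iii)}}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Lagrangian subvarieties of Poisson varieties]{Quantization of Lagrangian Subvarieties\\ of Poisson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a square root of the normal determinant of the fixed locus of an
involution deforms canonically along any deformation of the ambient variety to
which the involution lifts as an anti-involution. The Poisson structure is
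arbitrary, and so is the characteristic, provided it is not $2$. We also give a
necessary and sufficient condition for quantizing a line bundle on a projective
logarithmic Lagrangian, and use it to quantize Lagrangians in a torus by
holonomic systems of $q$-difference equations.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}
\subsection{}
Let $X$ be a smooth irreducible variety over a field $\kk$. By a quantization
of $X$ we mean a sheaf $\ohb$ of flat, $\hb$-adically complete
$\kk[[\hb]]$-algebras together with an identification $\ohb/\hb\ohb=\oo_X$.
The commutator induces a Poisson bracket on $X$, which we allow to be
degenerate. A quantization of a coherent sheaf $L$ is a complete left
$\ohb$-module $\LL_\hb$, flat over $\kk[[\hb]]$, with $\LL_\hb/\hb\LL_\hb=L$.
We ask when a line bundle $L$ on a smooth closed subvariety $Y\subset X$ has a
quantization.

Suppose that $\operatorname{char}\kk=0$, that $X$ is symplectic and that $Y$
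is Lagrangian. Baranovsky, Ginzburg, Kaledin and Pecharich \cite{BGKP} proved
that $L$ has a quantization if and only if
\begin{equation}\label{bgkp}
\begin{aligned}
c_1(L)-\tfrac12c_1(K_Y)&=At(\ohb,Y)&&\text{in } H^2(Y,\Om^{\geq1}_Y),\\
\om_i|_Y&=0&&\text{in } H^2_\dr(Y),\ \text{ for all } i\geq2.
\end{aligned}
\end{equation}
Here $[\om]+\hb\om_1+\hb^2\om_2+\ldots\in H^2_\dr(X)[[\hb]]$ is the period of
$\ohb$, see \cite{BK}. The class $At(\ohb,Y)$ is that of the Atiyah algebra
$\J/\J^2$, where $\J$ is the kernel of $\ohb\to\oo_Y$, and its image in
$H^2_\dr(Y)$ is $\om_1|_Y$.

The proof of that result starts from the Darboux theorem. A degenerate bracket
has no normal form, and the problem is then obstructed even locally. For a
coisotropic $Y$, Cattaneo and Felder \cite{CF} found an obstruction, the
\emph{anomaly}, in the second cohomology of the conormal Lie algebroid.
Willwacher \cite{Wi} gave a Poisson structure on affine space that vanishes at
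the origin, such that the origin cannot be quantized over the Kontsevich star
product. In this paper we solve the problem for two classes of subvarieties of
Poisson varieties, without any hypothesis on the group in which the anomaly lies.

\subsection{}\label{intro2}
Assume that $\operatorname{char}\kk\neq2$. Let $\sigma\neq\id$ be an involution
of $X$, and let $Y$ be a connected component of its fixed locus. Then $Y$ is
smooth; write $c$ for its codimension and $N$ for its normal bundle. If
$\sigma$ changes the sign of a Poisson bracket, then $Y$ is coisotropic and
its intersection with any symplectic leaf is Lagrangian in that leaf.

It costs nothing to replace $\kk[[\hb]]$ by any complete noetherian local ring
$(S,\m)$ with residue field $\kk$, possibly of mixed characteristic. A
\emph{deformation} over $S$, of a sheaf of algebras or of modules, is a
compatible system of flat liftings over the rings $S/\m^j$. For
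$S=\kk[[\hb]]$, passing to the limit identifies deformations with quantizations.

Let $\A$ be an associative deformation of $\oo_X$. An \emph{anti-involution}
of $\A$ is an $S$-linear isomorphism $\tau:\A\to\sigma_*\A^{\mathrm{op}}$ that
lifts $\sigma$ and satisfies $\tau^2=\id$. Given a deformation $\LL$ of a line
bundle $L$ on $Y$ to a left $\A$-module, put
\[
\DD\LL=\mathcal{E}xt^c_\A(\LL,\A),
\]
computed over each $S/\m^j$ and turned into a left module by means of $\tau$.
This is a deformation of $\DD L=L^{-1}\otimes\det N$. A \emph{self-dual
deformation} is a pair $(\LL,\Phi)$, where $\Phi:\LL\iso\DD\LL$. An isomorphism
$(\LL,\Phi)\to(\LL',\Phi')$ is an isomorphism of modules $f$ that is the
identity on $L$ and satisfies $\DD(f)\circ\Phi'\circ f=\Phi$.

Our first main result is the following.

\begin{theorem}\label{main}
Let $\A$ be any deformation of $\oo_X$ with an anti-involution lifting $\sigma$,
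and let $L$ be a line bundle on $Y$.

\vi The bundle $L$ has a self-dual deformation if and only if
$L^{\otimes2}\cong\det N$.

\vii Every isomorphism $\phi:L\iso L^{-1}\otimes\det N$ is the reduction of a
self-dual deformation $(\LL,\Phi)$, and the latter is unique up to a unique
isomorphism.

\viii The sheaf of algebras $\mathcal{E}nd_\A(\LL)$ is commutative.
\end{theorem}

For affine varieties in characteristic zero the required $\A$ always exists.

\begin{corollary}\label{affine}
Let $X$ be a smooth affine Poisson variety over a field of characteristic zero,
and let $\sigma$ be an anti-Poisson involution. There is a quantization of $X$,
with the given bracket, over which every square root of $\det N$, on every
component of the fixed locus, has a quantization.
\end{corollary}

The method also gives a statement with no formal parameter.

\begin{corollary}\label{filtered}
Let $A$ be a nonnegatively filtered $\kk$-algebra such that $\gr A$ is a
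polynomial ring on homogeneous generators $x_1,\ldots,x_r,y_1,\ldots,y_c$.
Suppose that a filtered anti-involution of $A$ acts on $\gr A$ by
$x_i\mapsto x_i$, $y_i\mapsto-y_i$. Then $A$ has a left ideal $J$ such that
$\gr J=(y_1,\ldots,y_c)$ and the algebra $\Ext^\bullet_A(A/J,A/J)$ is graded
commutative.
\end{corollary}

For example, take $A=U\g$ for a symmetric pair $(\g,\mathfrak k)$. Then $J$ is
generated by $\mathfrak k$ shifted by half of its modular character, and
commutativity in degree zero is the theorem of Lichnerowicz and Duflo \cite{Du}.

\subsection{}\label{intro3}
For the second class of subvarieties no symmetry is needed. Let $\kk=\C$. We
call a quantization \emph{differential} if it is locally given by a
bidifferential star product, with transition maps given by differential operators.

\begin{definition}
A smooth coisotropic subvariety $Y$ of a Poisson variety $X$ is a
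\emph{logarithmic Lagrangian} if the Poisson bivector maps $N^*$ isomorphically
onto $\T_Y(-\log D)$, for a simple normal crossing divisor $D\subset Y$.
\end{definition}

In this case $Y^\circ=Y\smallsetminus D$ is the intersection of $Y$ with the
open set $X^\circ$ where the bracket is nondegenerate, and it is Lagrangian
there. We write $\om_i$ for the coefficients of the period of $\ohb|_{X^\circ}$.

\begin{theorem}\label{log}
Let $\ohb$ be a differential quantization of $X$, and let $Y\subset X$ be a
projective logarithmic Lagrangian. A line bundle $L$ on $Y$ has a quantization
if and only if the following equations hold in $H^2(Y^\circ,\C)$:
\[
c_1(L)-\tfrac12c_1(K_Y)=\om_1,\qquad \om_i=0\quad\text{for all } i\geq2.
\]
\end{theorem}

A quantization that extends to a projective compactification can be
algebraized. We carry this out for the torus $T=(\C^\times)^{2n}$ with the form
$\om=\sum d\log u_i\wedge d\log v_i$. Let $K$ be the ring of algebraic power
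series in $q-1$. The quantum torus $\mathbf A$ is the $K$-algebra generated by
$u_i^{\pm1},v_i^{\pm1}$, where $u_iv_i=qv_iu_i$ and generators with different
indices commute. An \emph{algebraic quantization} of a coherent sheaf $\F$ on
$T$ is a finitely generated $\mathbf A$-module $M$ such that
\begin{itemize}
\item $M$ is flat over $K$ and $M/(q-1)M\cong\Gamma(T,\F)$;
\item over the fraction field of $K$, the module $M$ is holonomic, that is, its
Gelfand--Kirillov dimension is at most $n$.
\end{itemize}
Thus $M$ is a holonomic system of $q$-difference equations whose coefficients
are algebraic functions of $q$, and whose classical limit is exactly $\F$.

Let $f:Y\to T$ be a Lagrangian immersion of a smooth variety. We say that $f$ is
\emph{transverse at infinity} if it is the restriction over $T$ of an unramified
map $\bar f:\bar Y\to X$ that is transverse to all $T$-orbits, where $\bar Y$ is
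smooth and projective and $X\supset T$ is a smooth projective toric variety.

\begin{theorem}\label{torus}
Let $f:Y\to T$ be a Lagrangian immersion that is transverse at infinity, and
let $L$ be a line bundle on $Y$. If $2c_1(L)=c_1(K_Y)$ in $H^2(Y,\C)$, then
$f_*L$ has an algebraic quantization. If $f$ is an imbedding, this condition is
also necessary.
\end{theorem}

For $n=1$ one can quantize a curve by lifting its equation in any way. For
$n\geq2$ there are several equations, and arbitrary lifts of them are in
general incompatible.

\subsection{}
Half-densities on Lagrangians in complex symplectic manifolds were quantized by
D'Agnolo and Schapira \cite{DS}, following Kashiwara, and the criterion
\eqref{bgkp} was extended to vector bundles in \cite{BC}. For degenerate
brackets, deformations of line bundles to first and second order are studied in
\cite{BGP}. The general existence theorem of \cite{CF} assumes that the group
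containing the anomaly vanishes. The anomaly is also known to vanish for linear
brackets, and at a point where the bracket vanishes to second order \cite{Wi};
the linear case of a symmetric pair is treated in detail in \cite{CT}.

The idea of using self-duality to remove obstructions comes from Pridham
\cite{Pr}. He works with nondegenerate structures and with a duality that sends
$\hb$ to $-\hb$. Our duality is linear over the base, and it acts by $-1$ on all
cohomology groups of the deformation complex. This is why nothing has to be
known about the bracket.

The algebra $\B$ of \S\ref{sec4} was introduced, in the symplectic case, by
Kashiwara and Schapira \cite[\S7.1]{KS}. Algebraization by means of a Poisson
compactification is an idea of Kontsevich \cite{K2}, and Lagrangians with
logarithmic behavior at infinity appear in \cite{KoS}. An analogue of the
problem solved by Theorem \ref{torus} is studied for $\mathcal D$-modules, by
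other methods, in \cite{Do}. The $K_2$-condition of \cite{GS} concerns a
stronger notion of quantization than ours.

\begin{rem}
Theorem \ref{main} is independent of \cite{BGKP}, whereas Theorems \ref{log}
and \ref{torus} use the criterion \eqref{bgkp} on the symplectic locus. We do
not obtain a criterion for an arbitrary Lagrangian in a Poisson variety; see
\S\ref{final}.
\end{rem}

\section{Basic constructions}\label{sec2}

In \S\S\ref{sec2}--\ref{sec3} we work with right modules. The statements about
left modules follow by passing to the opposite algebra.

\subsection{}\label{transp}
Let $\Lambda$ be the exterior algebra over $\Z$ on generators $e_1,\ldots,e_c$
of degree $-1$. The ring $\End_\Z\Lambda$ is generated by the multiplication
operators $e_i$ and the odd derivations $\psi_i=\partial/\partial e_i$. For a
ring $A$, put
\[
P_A=\Lambda\otimes A,\qquad E_A=\End_A(P_A)=(\End_\Z\Lambda)\otimes A.
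\]
We write $[-,-]$ for the graded commutator in $E_A$.

Suppose that $A$ contains $\frac12$ and has an anti-involution $\tau$. Let
$\int:\Lambda\to\Z$ be the coefficient of $e_1\cdots e_c$. The formula
\[
\langle\lambda\otimes a,\ \mu\otimes b\rangle=
(-1)^{|\lambda|}\Big(\int\lambda\mu\Big)\,\tau(a)\,b
\]
defines a perfect sesquilinear pairing on $P_A$. Define the transpose $t(u)$ of
a homogeneous element $u\in E_A$ by
\begin{equation}\label{adj}
\langle t(u)p,\,p'\rangle=(-1)^{|u||p|}\langle p,\,up'\rangle .
\end{equation}
Then $t(uv)=(-1)^{|u||v|}t(v)t(u)$. Using $\int\psi_i(\lambda\mu)=0$, we find
\begin{equation}\label{gens}
t(\psi_i)=\psi_i,\qquad t(e_i)=-e_i,\qquad t(a)=\tau(a)\quad\text{for } a\in A.
\end{equation}
In particular $t^2=\id$. We call $u$ \emph{skew} if $t(u)=-u$, and write $E_A^-$
for the group of skew elements. Note that
\begin{equation}\label{lie}
t[u,v]=-[t(u),t(v)],\qquad\text{and}\qquad t(u^2)=-t(u)^2\quad\text{for odd } u.
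\end{equation}
Hence, if $d$ is odd and skew, then $d^2$ is skew and $[d,-]$ commutes with $t$.

\subsection{}\label{koszul}
Let $R$ be a commutative $\kk$-algebra with an involution $\sigma$. Let
$y_1,\ldots,y_c$ be a regular sequence such that $\sigma(y_i)=-y_i$ and
$\sigma$ acts trivially on $\bar R=R/(y_1,\ldots,y_c)$. The Koszul differential
\[
d_0=y_1\psi_1+\ldots+y_c\psi_c\ \in\ E_R
\]
makes $P_R$ a free resolution of $\bar R$. It is skew by \eqref{gens}, applied
with $\tau=\sigma$. Theorem \ref{main} rests on the following observation.

\begin{lemma}\label{sign}
The map $t$ acts as the identity on the cohomology of the complex
$(E_R,[d_0,-])$. Equivalently, the subcomplex $E_R^-$ is acyclic.
\end{lemma}

\begin{proof}
The natural map $E_R=\Hom_R(P_R,P_R)\to\Hom_R(P_R,\bar R)$ is a
quasi-isomorphism, and the target has zero differential. By averaging, every
element of $\bar R$ lifts to a $\sigma$-invariant element of $R$. It follows
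that the cohomology is spanned by the classes of the cocycles
$f\psi_{i_1}\cdots\psi_{i_k}$ with $\sigma(f)=f$. The subring generated by $R$
and the $\psi_i$ is graded commutative, so $t$ restricts to a ring automorphism
of it. By \eqref{gens}, this automorphism fixes each of these cocycles.
\end{proof}

\subsection{}\label{artin}
Now let $(S,\m)$ be an artinian local ring with residue field $\kk$. Let $A$ be
a flat $S$-algebra with $A/\m A=R$, and $\tau$ an $S$-linear anti-involution of
$A$ lifting $\sigma$. For an $A$-module $M$, put $\DD M=\Ext^c_A(M,A)$, with the
right action $\xi\cdot a=\tau(a)\xi$.

By a \emph{differential} we mean an element $d\in E_A$ of degree one that lifts
$d_0$ and satisfies $d^2=0$. Put $M_d=H^0(P_A,d)$. By \eqref{lie}, if $d$ is a
differential then so is $-t(d)$.

Inductions on the length of $S$ will use a nonzero element $\eps\in\m$ with
$\m\eps=0$. By flatness we have $\eps E_A\cong E_R$, compatibly with $t$.

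\begin{lemma}\label{res}
\vi For any differential $d$, the complex $(P_A,d)$ is a resolution of $M_d$,
and $M_d$ is a deformation of $\bar R$.

\vii The pairing gives an isomorphism $M_{-t(d)}\cong\DD M_d$, compatible with
passage to quotients of $S$. If a homomorphism $M_d\to M_{d'}$ is induced by a
chain map $g$, then its dual is induced by $t(g)$.

\viii Let $M$ be a deformation of $\bar R$. Any isomorphism
$M/\eps M\cong M_d/\eps M_d$ lifts to an isomorphism $M\cong M_{d'}$, for some
differential $d'\equiv d\bmod\eps$. Moreover, if $d'\equiv d''\bmod\eps$, then
any homomorphism $M_{d'}\to M_{d''}$ that is the identity modulo $\eps$ is
induced by a chain map of the form $1+\eps b$.
\end{lemma}

\begin{proof}
The complex $P_A$ has a finite filtration whose quotients are copies of the
Koszul complex, so it is a resolution. It is flat over $S$, and its reduction is
again a resolution. Hence $\operatorname{Tor}_1^S(M_d,\kk)=0$, which proves (i).

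The map $p\mapsto\langle p,-\rangle$ identifies $P_A^{-j}$ with
$\Hom_A(P_A^{j-c},A)$. By \eqref{adj}, it takes $t(d)$ to composition with $d$,
up to sign, and it takes $t(g)$ to composition with $g$. This gives (ii).

For (iii), lift the surjection $P^0_A/\eps P_A^0\to M/\eps M$ to a map
$P^0_A\to M$. The lift is surjective. Since $M$ is flat, the kernel of the lift
is flat and reduces to the kernel of the original map. Continuing in this way we
lift the whole resolution; the last kernel has zero reduction, so it vanishes.
Finally, a homomorphism as in the statement is induced by some chain map $g$.
Modulo $\eps$, the map $g$ is homotopic to the identity. Lift the homotopy and
subtract its boundary from $g$.
\end{proof}

In particular, the sequence $y_1,\ldots,y_c$ determines an isomorphism
$\phi_0:\bar R\iso\DD\bar R$.

\section{Self-dual deformations}\label{sec3}

\subsection{}
We keep the setting of \S\ref{artin}, and first solve the local problem.

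\begin{proposition}\label{local}
The pair $(\bar R,\phi_0)$ has a self-dual deformation $(M,\Phi)$, unique up to a
unique isomorphism. The algebra $\Ext^\bullet_A(M,M)$ is graded commutative.
\end{proposition}

\begin{proof}
We use induction on the length of $S$, the case $S=\kk$ being clear.

\emph{Existence.} We claim that there is a skew differential. Take one modulo
$\eps$, lift it to an element of $E_A$ of degree one, and let $\tilde d$ be the
skew part of the lift. Then $\tilde d^{\,2}=\eps z$ for some $z\in E_R$. The
element $z$ is skew by \eqref{lie}, and $[d_0,z]=0$ because
$[\tilde d,\tilde d^{\,2}]=0$. By Lemma \ref{sign}, we have $z=[d_0,a]$ for a
skew element $a$ of degree one. Then $d=\tilde d-\eps a$ is a skew differential.

Since $-t(d)=d$, Lemma \ref{res}(ii) identifies $\DD M_d$ with $M_d$. Thus
$(M_d,\id)$ is a self-dual deformation of $(\bar R,\phi_0)$.

\emph{Uniqueness.} Let $(M,\Phi)$ be another one. By induction, it is isomorphic
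to $(M_d,\id)$ modulo $\eps$, in a unique way. By Lemma \ref{res}(iii), we may
assume that $M=M_{d+\eps a}$, where $[d_0,a]=0$, and that
\[
\Phi:\ M_{d+\eps a}\longrightarrow\DD M_{d+\eps a}=M_{d-\eps t(a)}
\]
is induced by a chain map $1+\eps b$. The equation
$(1+\eps b)(d+\eps a)=(d-\eps t(a))(1+\eps b)$ says that
\[
a+t(a)=[d_0,b].
\]
By Lemma \ref{sign}, the cocycles $a$ and $t(a)$ are cohomologous. Hence
$a=[d_0,b']$ for some $b'$, and $1+\eps b'$ is an isomorphism of complexes
$(P_A,d+\eps a)\to(P_A,d)$. So we may assume that $M=M_d$.

The automorphisms of $M_d$ that are trivial modulo $\eps$ are the maps
$1+\eps h$ with $h\in\End_R(\bar R)=\bar R$. Each of them is its own dual, since
$\sigma$ acts trivially on $\bar R$. In particular $\Phi=1+\eps f$ for some
$f\in\bar R$, and
\[
\DD(1+\eps h)\circ\Phi\circ(1+\eps h)=1+\eps(f+2h).
\]
This is the identity for exactly one $h$, as required.

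\emph{Commutativity.} The complex $(E_A^-,[d,-])$ has a finite filtration with
quotients $E_R^-$, so it is acyclic. Therefore $t$ acts as the identity on
$H^\bullet(E_A,[d,-])=\Ext_A^\bullet(M_d,M_d)$. On the other hand, $t$ is a
graded anti-automorphism of this algebra.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It suffices to treat artinian $S$, since by uniqueness the solutions over the
rings $S/\m^j$ will form a compatible system.

Let $y\in Y$, and put $R=\oo_{X,y}$ and $A=\A_y$. Since $\sigma(y)=y$, the map
$\tau$ gives an anti-involution of $A$. The ideal $I$ of $Y$ in $R$ is generated
by the elements $f-\sigma(f)$. Among these choose $y_1,\ldots,y_c$ giving a basis
of $I/I^2$. They form a regular sequence that generates $I$, so we are in the
setting of \S\S\ref{koszul}--\ref{artin}.

By Lemma \ref{res}(iii) and its proof, the stalk at $y$ of any deformation $\LL$
of $L$ has a resolution $(P_A,d)$. This extends to a complex on a neighborhood of
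$y$. The reduction of that complex is a Koszul resolution near $y$, so it is a
resolution of $\LL$ near $y$. Thus $\LL$ locally has a finite free resolution,
and the sheaves $\mathcal Hom$ and $\mathcal Ext$ out of $\LL$ can be computed on
stalks. Lemma \ref{res}(ii) now shows that $\DD\LL$ is a deformation of
$\mathcal Ext^c_{\oo_X}(L,\oo_X)=L^{-1}\otimes\det N$, as asserted in
\S\ref{intro2}. This proves the necessity in (i).

Let $\phi$ be given, and choose a generator of $L_y$. Under the standard
isomorphism $\Ext_R^c(\bar R,R)=\det N_y$, the element $\phi_0(1)$ is, up to a
universal sign, dual to $y_1\wedge\ldots\wedge y_c$. Every unit of $\bar R$ lifts
to a $\sigma$-invariant unit of $R$. After multiplying $y_1$ by such a unit, we
may therefore assume that $\phi=\phi_0$ at $y$.

The skew differential of Proposition \ref{local} extends to a neighborhood of
$y$, so $(L,\phi)$ has self-dual deformations locally. By the same proposition,
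every stalk of the sheaf of isomorphisms between two of them is a single point.
Hence the local deformations are uniquely isomorphic on overlaps, and they glue.
This proves (ii), and with it the rest of (i). Part (iii) can be checked on
stalks, where it is contained in Proposition \ref{local}. \qed

\subsection{Proof of Corollary \ref{affine}}
By Theorem \ref{main}, it is enough to find a bidifferential star product with
the given bracket, such that $\sigma(f*g)=\sigma(g)*\sigma(f)$.

Let $\g$ be the dg Lie algebra of polydifferential Hochschild cochains of
$\oo(X)$. Its cohomology $H$ is the Lie algebra of polyvector fields. We use the
formality theorem, \cite{K1}, \cite{DTT}: for smooth affine $X$ in characteristic
zero, $\g$ is $L_\infty$-quasi-isomorphic to $H$.

The formula
\[
(\theta C)(f_1,\ldots,f_m)=(-1)^{(m-1)(m-2)/2}\,
\sigma\big(C(\sigma f_m,\ldots,\sigma f_1)\big)
\]
defines an involution $\theta$ of the dg Lie algebra $\g$. It acts on bivector
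fields by $-\sigma_*$, so it fixes the Poisson bivector $\pi$.

Homotopy transfer along a $\theta$-equivariant contraction gives a
$\theta$-invariant minimal $L_\infty$-structure $Q$ on $H$ and an equivariant
$L_\infty$-quasi-isomorphism $(H,Q)\to\g$. We view $Q$ as a coderivation of the
symmetric coalgebra on $H[1]$, and write $Q_2$ for its quadratic part. By
formality there is an automorphism $F$ of this coalgebra, with linear part the
identity, such that $FQ_2F^{-1}=Q$. The automorphism $u=F^{-1}\theta(F)$ is
locally unipotent, commutes with $Q_2$, and satisfies $\theta(u)=u^{-1}$. Put
$F'=F\exp(\frac12\log u)$. Then $F'Q_2F'^{-1}=Q$ and $\theta(F')=F'$.

We have obtained an equivariant $L_\infty$-quasi-isomorphism $H\to\g$ that
induces the identity on cohomology. It takes the Maurer--Cartan element $\hb\pi$
to a $\theta$-invariant Maurer--Cartan element of $\hb\g[[\hb]]$. This is a star
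product of the required kind. \qed

\subsection{Proof of Corollary \ref{filtered}}
Put $R=\gr A$. Give $e_i$ the weight $\deg y_i$ and $\psi_i$ the weight
$-\deg y_i$. This defines filtrations on $P_A$ and $E_A$ that are exhaustive and
bounded below, with associated graded objects $P_R$ and $E_R$. The map $t$
preserves the filtration, and $d_0$ has weight zero.

Choose a skew lift $d$ of $d_0$, of degree one and weight $\leq0$. Suppose that
$d^2$ has weight $\leq-k$, where $k\geq1$. Its symbol of weight $-k$ is a skew
cocycle, so by Lemma \ref{sign} it equals $[d_0,a]$ with $a$ skew of weight $-k$.
Subtracting from $d$ a skew lift of $a$, we arrange that $d^2$ has weight
$\leq-k-1$. After finitely many steps $d^2=0$.

The associated graded of $(P_A,d)$ is the Koszul complex. Hence $(P_A,d)$ is a
resolution of $A/J$, where $J=d(P_A^{-1})$, and $\gr J=(y_1,\ldots,y_c)$. The
complex $E_A^-$ is acyclic because its associated graded is. Commutativity
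follows as in Proposition \ref{local}. \qed

\section{Comparison with the symplectic locus}\label{sec4}

\subsection{}\label{setup4}
From now on $\kk=\C$ and $\ohb$ is a differential quantization of $X$. With
Theorem \ref{torus} in mind, we allow $Y$ to be a smooth variety with an
unramified map to $X$. Locally on $Y$, such a map is a closed imbedding followed
by an \'etale map. The formal neighborhood of $Y$ does not depend on the
factorization. It is therefore a globally defined sheaf $\oo$ on $Y$, locally
isomorphic to $\oo_Y[[y_1,\ldots,y_c]]$. Let $I$ be the kernel of $\oo\to\oo_Y$,
so that $I/I^2=N^*$.

Differential operators lift uniquely to $\oo$, so the quantization of $X$ induces
one of $\oo$. In this section $\ohb$ denotes the latter, and $\J$ denotes the
kernel of $\ohb\to\oo_Y$. For a closed imbedding, this completion does not
affect quantizations $\LL_\hb$ of a line bundle on $Y$, because $\J^m$
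annihilates $\LL_\hb/\hb^m\LL_\hb$.

The definition of a logarithmic Lagrangian makes sense in this setting. The goal
of the section is the following result.

\begin{proposition}\label{extend}
Let $Y$ be a projective logarithmic Lagrangian and $L$ a line bundle on $Y$. If
$L|_{Y^\circ}$ has a quantization, then so does $L$.
\end{proposition}

\subsection{}
Consider the sheaves of algebras
\[
\B=\bigcup_{k\geq0}\hb^{-k}\J^k\ \subset\ \ohb[\hb^{-1}],\qquad \UU=\B/\hb\B .
\]
Let $F_k\UU$ be the image of $\hb^{-k}\J^k$ in $\UU$.

\begin{lemma}\label{pbw}
We have $F_k\UU\cong\J^k/\J^{k+1}$ and $\gr^F\UU\cong\Sym_{\oo_Y}N^*$.
\end{lemma}

\begin{proof}
Since $Y$ is coisotropic, $[\J,\J]\subset\hb\J$. It follows that
$\oo\oplus\bigoplus_{k\geq1}\J^k/\hb\J^{k-1}$ is a commutative $\oo$-algebra
generated by $I$. Thus we have surjections
\[
\Sym^k_\oo I\longrightarrow\J^k/\hb\J^{k-1}\longrightarrow I^k .
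\]
Their composition is an isomorphism, because $I$ is locally generated by a
regular sequence \cite[A.6]{Fu}. Hence $\J^k\cap\hb\ohb=\hb\J^{k-1}$ for $k\geq1$.

Now $\hb\B$ is the union of the sheaves $\hb^{-m}\J^{m+1}$. Applying the last
equation repeatedly, we get $\hb^{-k}\J^k\cap\hb\B=\hb^{-k}\J^{k+1}$. This proves
the first claim. It also gives
$\gr^F_k\UU=\J^k/(\J^{k+1}+\hb\J^{k-1})=I^k/I^{k+1}$, which is the second.
\end{proof}

Put $\PP=F_1\UU=\J/\J^2$, with $\oo_Y=F_0\UU$ acting on the left. We obtain an
extension of Lie algebroids
\begin{equation}\label{picard}
0\to\oo_Y\to\PP\to\T_Y(-\log D)\to0 .
\end{equation}
By Lemma \ref{pbw}, $\UU$ is the quotient of the enveloping algebra of $\PP$ in
which the section $1\in\PP$ is identified with the unit.

As in \cite[\S2.1]{BB}, extensions of the form \eqref{picard} are classified by
$H^2(Y,\Om_Y^{\geq1}(\log D))$, and the logarithmic Atiyah algebra of $L$ has
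class $c_1(L)$. Therefore the $\oo_Y$-action on $L$ extends to a $\UU$-action if
and only if $c_1(L)=[\PP]$. Such an action identifies $\UU$ with the sheaf of
logarithmic differential operators on $L$. The Spencer resolution \cite{Ri} then
gives
\begin{equation}\label{spencer}
\Ext^i_\UU(L,L)=H^i(Y,\Om^\bullet_Y(\log D)).
\end{equation}

If $\LL_\hb$ is a quantization of $L$, then $\J\LL_\hb\subset\hb\LL_\hb$, so the
action of $\ohb$ extends uniquely to $\B$. Thus, giving a quantization amounts to
giving a compatible system of $\B/\hb^m\B$-modules $M_m$, flat over
$\C[\hb]/\hb^m$, such that $M_1=L$ as an $\oo_Y$-module.

\subsection{}
We need two theorems of Deligne \cite[\S\S3.1--3.2]{De}. For projective $Y$,
restriction to the complex manifold $V=(Y^\circ)^\an$ gives isomorphisms and an
injection
\begin{equation}\label{deligne}
H^i(Y,\Om^\bullet_Y(\log D))\iso H^i(V,\C),\qquad
H^2(Y,\Om^{\geq1}_Y(\log D))\hookrightarrow H^2(V,\C).
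\end{equation}

Since the quantization is differential, it has an analytic counterpart on $V$.
Let $\B^\an$ and $\UU^\an$ be the corresponding sheaves of algebras; Lemma
\ref{pbw} applies to them as well. For a $\B$-module $M$, put
$M^\an=\B^\an\otimes_\B M$, a sheaf on $V$.

\begin{lemma}\label{compare}
Let $Y$ be projective, and let $L$ be a line bundle with a $\UU$-action. On
$\B$-modules $M$ that are finite iterated extensions of $L$, the functor
$M\mapsto M^\an$ is exact, and it induces isomorphisms
\[
\Ext^i_\B(M,L)\iso\Ext^i_{\B^\an}(M^\an,L^\an),\qquad i\geq0.
\]
\end{lemma}

\begin{proof}
Lemma \ref{pbw} implies that $\UU^\an=\oo_V\otimes_{\oo_Y}\UU$. Since $\hb$ is a
nonzerodivisor in both $\B$ and $\B^\an$, we get
\[
\B^\an\otimes^{\mathbf L}_\B L=\UU^\an\otimes^{\mathbf L}_\UU L
=\oo_V\otimes_{\oo_Y}L .
\]
This proves exactness, and reduces the second claim to the case $M=L$.

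There is a distinguished triangle $L[1]\to\UU\otimes_\B^{\mathbf L}L\to L$ of
complexes of $\UU$-modules. It yields a long exact sequence
\[
\ldots\to\Ext^i_\UU(L,L)\to\Ext^i_\B(L,L)\to\Ext^{i-1}_\UU(L,L)\to
\Ext^{i+1}_\UU(L,L)\to\ldots,
\]
which maps to its analytic counterpart. On the groups $\Ext_\UU$ this map is an
isomorphism, by \eqref{spencer} and \eqref{deligne}. The five lemma completes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
Let $\LL^\circ_\hb$ be a quantization of $L|_{Y^\circ}$. It makes $L|_{Y^\circ}$
a $\UU$-module, so the class $c_1(L)-[\PP]$ vanishes on $Y^\circ$. By the
injection in \eqref{deligne}, this class is zero. We fix a $\UU$-action on $L$.

Put $N_m=(\LL^\circ_\hb/\hb^m\LL_\hb^\circ)^\an$. The first step in the proof of
Lemma \ref{compare} shows that these modules form a compatible flat system. Both
$N_1$ and $L^\an$ are line bundles with an action of the sheaf of twisted
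differential operators $\UU^\an$, although the two actions may differ. Hence
$\xi=\mathcal Hom_{\UU^\an}(N_1,L^\an)$ is a local system of rank one on $V$.
Replacing each $N_m$ by $\xi\otimes_\C N_m$, we may assume that $N_1=L^\an$ as a
$\UU^\an$-module.

We now construct inductively a compatible flat system of $\B$-modules $M_m$ on
$Y$, with $M_1=L$, together with compatible isomorphisms $M_m^\an\cong N_m$. The
module $N_{m+1}$ is an extension of $N_m$ by $\hb^mN_{m+1}\cong L^\an$. By Lemma
\ref{compare} with $i=1$, it comes from an extension of $\B$-modules
\[
0\to L\to M_{m+1}\to M_m\to0 .
\]
Multiplication by $\hb^m$ on $M_{m+1}$ induces a map $M_m\to L$, which on $V$
becomes the canonical projection $N_m\to N_1$. By Lemma \ref{compare} with $i=0$,
this map is itself the canonical projection. This says that $M_{m+1}$ is flat
over $\C[\hb]/\hb^{m+1}$ and lifts $M_m$. The limit of the $M_m$ is a
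quantization of $L$.
\end{proof}

\section{Proofs of Theorems \ref{log} and \ref{torus}}

\subsection{Proof of Theorem \ref{log}}
A quantization of $L$ restricts to one of $L|_{Y^\circ}$, so the equations are
necessary by \eqref{bgkp}.

Assume that they hold. The Atiyah algebra $\J/\J^2$ that defines
$At(\ohb,Y^\circ)$ extends to $Y$ as a logarithmic Atiyah algebra
\eqref{picard}. This is so whether $\oo_Y$ acts on it on the left, on the right,
or by the average of the two. Therefore the class
\[
c_1(L)-\tfrac12c_1(K_{Y})-At(\ohb,Y^\circ)\ \in\ H^2(Y^\circ,\Om^{\geq1}_{Y^\circ})
\]
is the restriction of a class in $H^2(Y,\Om_Y^{\geq1}(\log D))$. The image of the
latter in $H^2(Y^\circ,\C)$ is $c_1(L)-\frac12c_1(K_Y)-\om_1=0$, so it vanishes by
\eqref{deligne}. Thus \eqref{bgkp} holds on $Y^\circ$, and $L|_{Y^\circ}$ has a
quantization. It remains to apply Proposition \ref{extend}. \qed

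\subsection{}\label{moyal}
We turn to the torus. Let $\xi_i=u_i\partial/\partial u_i$ and
$\eta_i=v_i\partial/\partial v_i$. The Moyal product
\begin{equation}\label{star}
a*b=\operatorname{mult}\circ\exp\Big(\frac\hb2\sum_i
(\xi_i\otimes\eta_i-\eta_i\otimes\xi_i)\Big)(a\otimes b)
\end{equation}
defines a differential quantization $\ohb$ of any smooth toric variety
$X\supset T$. Imbed $K$ in $\C[[\hb]]$ by $q=e^\hb$, and note that
$q^{1/2}\in K$. Then $\mathbf A$ is the $K$-span of the monomials in
$\Gamma(T,\ohb)$.

Let $f:Y\to T$ and $\bar f:\bar Y\to X$ be as in \S\ref{intro3}. The map $\bar f$
is proper and unramified, hence finite. In particular $Y$ is affine.

\begin{lemma}\label{open}
A line bundle $L$ on $Y$ has a quantization, in the sense of \S\ref{setup4}, if
and only if $2c_1(L)=c_1(K_Y)$ in $H^2(Y,\C)$.
\end{lemma}

\begin{proof}
Write $\oo(Y)=\oo(T)[z_1,\ldots,z_r]/\mathfrak a$. Since $f$ is unramified, there
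are $g_1,\ldots,g_r\in\mathfrak a$ such that
$\partial g_i/\partial z_j\equiv\delta_{ij}\bmod\mathfrak a$. Near $Y$, their
common zero locus is a variety $X'$ that is \'etale over $T$ and contains $Y$ as
a closed Lagrangian subvariety. We apply \eqref{bgkp} to $Y\subset X'$.

The group $Sp_{2n}(\Z)$ acts on $T$ and preserves the product \eqref{star}. Hence
the coefficients of the period are invariant elements of
$H^2_\dr(T)=\wedge^2\C^{2n}$, that is, multiples of $[\om]$. The period is
defined in terms of the torsor of formal coordinate systems, so it is compatible
with \'etale pull-back. It follows that all the $\om_i$ restrict to zero on $Y$.
Since $Y$ is affine, $H^2(Y,\Om_Y^{\geq1})=H^2_\dr(Y)=H^2(Y,\C)$, and
\eqref{bgkp} becomes the condition of the lemma.
\end{proof}

\begin{lemma}\label{toric}
The map $\bar f:\bar Y\to X$ is a logarithmic Lagrangian, with $\bar Y^\circ=Y$.
\end{lemma}

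\begin{proof}
Let $\partial X=X\smallsetminus T$. By transversality, $D=\bar f^{-1}(\partial X)$
is a simple normal crossing divisor, and there is an exact sequence of vector
bundles
\[
0\to\T_{\bar Y}(-\log D)\to\bar f^*\T_X(-\log\partial X)\to N\to0 .
\]
The middle term is trivialized by the $\xi_i$ and $\eta_i$, and $\om$ is a
nondegenerate form on it. The subbundle on the left is Lagrangian over the dense
open set $Y$, hence everywhere. So the Poisson bivector identifies this subbundle
with its annihilator $N^*$.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}
Suppose first that $f$ is an imbedding and that $M$ is an algebraic quantization
of $f_*L$. The sheaves $(\ohb/\hb^m\ohb)\otimes_{\mathbf A}M$ on $T$ form a
deformation of $f_*L$, since $\oo_T$ is flat over $\oo(T)$. Hence
$2c_1(L)=c_1(K_Y)$, by Lemma \ref{open}.

Conversely, assume this equation, with $f$ an immersion. Extend $L$ to a line
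bundle $\bar L$ on $\bar Y$. By Lemmas \ref{open} and \ref{toric} and Proposition
\ref{extend}, the bundle $\bar L$ has a quantization. Since $\bar f$ is finite,
the direct image of that quantization is a quantization $\F_\hb$ of the coherent
sheaf $\F=\bar f_*\bar L$ on $X$.

Choose an ample effective divisor $H$ on $X$ with support $\partial X$. The
fields $\xi_i,\eta_i$ preserve the sheaves $\oo_X(mH)$. So \eqref{star} makes the
direct sum of the sheaves $\ohb(m)=\oo_X(mH)[[\hb]]$ a graded algebra, and each
$\ohb(m)$ is a locally free right $\ohb$-module of rank one. Let $s$ be a central
variable, and put
\[
\mathbf B=\bigoplus_{m\geq0}\big(K\otimes\Gamma(X,\oo_X(mH))\big)s^m\ \subset\
\mathbf A[s],\qquad \widehat{\mathbf B}=\C[[\hb]]\otimes_K\mathbf B .
\]
Both algebras are generated by finitely many monomials that commute up to units
of $K$, so both are noetherian. We have $\mathbf B/(s-1)\mathbf B=\mathbf A$.

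Choose $m_0$ such that $H^1(X,\F(mH))=0$ for $m\geq m_0$, and consider the graded
modules
\[
G^0=\bigoplus_{m\geq m_0}\Gamma(X,\F(mH)),\qquad
\widehat G=\bigoplus_{m\geq m_0}\Gamma(X,\ohb(m)\otimes_{\ohb}\F_\hb).
\]
By the choice of $m_0$, each $\widehat G_m$ is a free $\C[[\hb]]$-module of
finite rank with reduction $G^0_m$. The module $G^0$ is finitely generated, so
$\widehat G$ is finitely generated over $\widehat{\mathbf B}$, by Nakayama's lemma
in each degree. Thus $\widehat G$ is the cokernel of a finite matrix $\rho$ of
homogeneous elements of $\widehat{\mathbf B}$.

In the basis of monomials, $\rho$ has finitely many coefficients, which lie in
$\C[[\hb]]$. Let $r_m$ be the rank of $\rho\bmod\hb$ in degree $m$. Since
$\widehat G_m$ is free, all minors of size $r_m+1$ of the degree $m$ part of
$\rho$ vanish. As $m$ varies, these conditions form a system of polynomial
equations over $K$ in the coefficients of $\rho$. By the Hilbert basis theorem,
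the system is equivalent to a finite one. Artin's approximation theorem \cite{Ar}
provides a solution with values in $K$ that agrees with $\rho$ modulo $\hb$.

Let $G$ be the graded $\mathbf B$-module presented by this solution. Then
$G/(q-1)G=G^0$. In each degree the presenting matrix has rank $r_m$ both over the
residue field and over the fraction field of the discrete valuation ring $K$.
Hence each $G_m$ is a free $K$-module. Put
\[
M=G/(s-1)G=\varinjlim\big(G_m\xrightarrow{\ s\ }G_{m+1}\xrightarrow{\ s\ }\ldots\big).
\]
This is a finitely generated $\mathbf A$-module. It is flat over $K$, being a
direct limit of free modules, and
\[
M/(q-1)M=\varinjlim\,\Gamma(X,\F(mH))=\Gamma(T,f_*L).
\]
Finally, the images of the $G_m$ give a filtration of $M$ compatible with the
filtration of $\mathbf A$ by order of pole along $H$. Since
$\operatorname{rk}G_m=\dim\Gamma(X,\F(mH))=O(m^n)$, the module $M$ is holonomic
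over the fraction field of $K$. \qed

\subsection{Final remarks}\label{final}
The two halves of the paper deal with the anomaly in different ways. For a
logarithmic Lagrangian, the cohomology of the conormal Lie algebroid is that of
$Y^\circ$, so every obstruction can be seen on the symplectic locus. For a fixed
locus there may be no symplectic points at all. For instance, let $X$ be a vector
space, let $\sigma=-\id$, and let the Poisson bivector have only terms of odd
degree. Then $Y$ is the origin, and the anomaly lies in the second cohomology of
the isotropy Lie algebra, which can be any finite dimensional Lie algebra.
Theorem \ref{main} nevertheless produces a one-dimensional representation of
every quantization to which $\sigma$ lifts as an anti-involution. The example of
\cite{Wi} differs from this situation only in that it has a quadratic term.

We have left open the case of a Lagrangian without symmetry whose conormal
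algebroid degenerates more than logarithmically. In particular, Theorem
\ref{torus} says nothing about Lagrangians in a torus that are not transverse at
infinity.

\end{document}
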